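# Spike statistics of the stochastic FitzHugh–Nagumo model from one Lyapunov function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berglund and Landon showed that the number of small oscillations between two spikes of the stochastic FitzHugh–Nagumo model is asymptotically geometric, and that it is exponentially large for weak noise. We give short proofs of both theorems. The main observation is that the classical first integral of the limiting system, once centred at the equilibrium and slightly sheared, is a strict Lyapunov function. One polynomial inequality then replaces the sample-path estimates, action–angle variables and averaging of the original proof. It also gives a larger exponent.

## 1. Setting and results

Consider

$$dx=\frac{x-x^3+y}{\varepsilon}\,dt+\frac{\sigma_1}{\sqrt\varepsilon}\,dW^1,\qquad dy=(a-x-cy)\,dt+\sigma_2\,dW^2, \tag{1}$$

with $\sigma_1,\sigma_2>0$, and put $\sigma^2=\sigma_1^2+\sigma_2^2$. The rest state is $P=(\alpha,\alpha^3-\alpha)$, where $\alpha+c(\alpha^3-\alpha)=a$. It undergoes a Hopf bifurcation at $\alpha=\alpha_*=\sqrt{(1-c\varepsilon)/3}$. The distance to the bifurcation is measured by
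$$\delta=a-\alpha_*-c(\alpha_*^3-\alpha_*).$$
For small $\delta$, $\alpha$ is the root near $\alpha_*$.

### Counting oscillations

We follow [BL, §3]. Let $D$ be a bounded domain with smooth boundary, containing a small closed disc $B$ centred at $P$. The closure of $D\setminus B$ carries polar-like coordinates $(r,\varphi)\in[0,1]\times\mathbb R/2\pi\mathbb Z$. Here $r=0$ on $\partial D$, $r=1$ on $\partial B$, and $\varphi$ increases clockwise, the direction in which the flow turns. The section is $F=\{\varphi=0,\ 0<r<1\}$. The coordinates need only form a homeomorphism, so $F$ may have corners.

Fix an integer $M\ge1$. Start on $F$ with law $\mu_0$, and lift $\varphi$ to $\mathbb R$.

- If $\varphi$ reaches $2\pi$ or $-2M\pi$ before the path touches $B$ or $\partial D$, an *oscillation* is completed and $\varphi$ is reset to $0$.
- If the path touches $B$, we wait until it is back on $F$ and reset $\varphi$ to $0$.
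- When the path hits $\partial D$, it *spikes*, and we stop.

Let $N-1$ be the number of oscillations completed before the spike. Their endpoints form a Markov chain on $F$ with a substochastic kernel $K$, and $\mathbb P_{\mu_0}(N>n)=\mu_0K^n1$. The kernel displayed in [BL] omits the paths that touch $B$. We call that kernel $K_0$.

**Theorem 1.** *There are a probability measure $\pi_0$ on $F$ and numbers $\lambda_0,\gamma\in(0,1)$ such that $\pi_0K=\lambda_0\pi_0$, the spectral radius of $K$ is $\lambda_0$, and*
$$\bigl|\mathbb P_{\mu_0}(N=n+1\mid N>n)-(1-\lambda_0)\bigr|\le\gamma^n$$
*for all $\mu_0$ and $n$. Moreover $\mathbb E_{\mu_0}[t^N]<\infty$ for $0\le t<1/\lambda_0$, so $N$ is almost surely finite and has all moments. The same holds for the chain with kernel $K_0$.*

### Weak noise

The second theorem is uniform in the parameters, so we make explicit the geometry left implicit in [BL]:

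> **(G)** $D$ contains the disc of a fixed radius $d_0$ about $P$, the section $F$ misses at least one radius of this disc, and $B$ has radius at most $\varepsilon/10$.

The oscillations have height of order $\varepsilon$, so this is the scale on which $B$ must be small.

The *separatrix* is the backward deterministic orbit of the local maximum of the nullcline $y=x^3-x$. We follow it until it leaves the strip $|x|\le1$. A point is *above the separatrix* if it lies on or vertically above this arc.

The section $F_-$ of [BL, §4] consists, in the original variables, of the arc
$$y=\alpha_*^3-\alpha_*+3\alpha_*(x-\alpha_*)^2,\qquad 0\le x-\alpha_*\le \frac{\sqrt\varepsilon\,L}{3\alpha_*},$$
and the vertical half-line below its right end. Cut off at $B$ and $\partial D$, it misses a vertical radius, as (G) requires. In [BL], $L^2$ is of order $\log(\sqrt\varepsilon/\delta)$. We allow any $L$ with $4\le L\le(\sqrt\varepsilon/\delta)^{1/2}$.

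**Theorem 2.** *Fix $c$, $M$, $d_0$ and $\beta<1$. There are $\kappa,d>0$ with the following property. Assume (G), let $\varepsilon$ and $\delta/\sqrt\varepsilon$ be positive and sufficiently small, and suppose that*
$$\delta\ge|c|\varepsilon^\beta,\qquad \sigma^2\le\sqrt\varepsilon\,(\delta+\varepsilon)^2 .$$
*Then the chain with kernel $K$ satisfies, for every $\mu_0$,*
$$1-\lambda_0\le e^{-\kappa\Lambda},\qquad \mathbb E_{\mu_0}N\ge C(\mu_0)\,e^{\kappa\Lambda},\qquad\text{where }\Lambda=\frac{\varepsilon(\delta+\varepsilon)}{\sigma^2}.$$
*Here $C(\mu_0)$ is the probability that, before spiking, the path hits $F_-\cap\{x\le\alpha+d\}$ above the separatrix. A hit at time $0$ counts.*

With the $L$ of [BL], all of $F_-$ lies in $\{x\le\alpha+d\}$ unless $c=0$ and $\delta\le e^{-\mathrm{const}/\varepsilon}$. In that case the arc has macroscopic size and may reach $\partial D$, near which $\mathbb EN$ is close to $1$. This case is tacitly excluded in [BL, §4], where $L$ must be small enough for the terms of order $\sqrt\varepsilon$ to be perturbations.

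### Previous results and what is new

Theorem 1 is the theorem "General properties of $N$" of [BL, §3]. It is derived there from the Ben Arous–Kusuoka–Stroock theory of Poisson kernels and Birkhoff's theorem [Bi]. Later work applies Harnack inequalities to random Poincaré maps [BB] and gives general criteria for quasi-stationarity [CCV].

The theorem "Weak-noise regime" of [BL, §4] is Theorem 2 with exponent $\Lambda_{\rm BL}=\sqrt\varepsilon\,\delta^2/\sigma^2$, under the stronger hypothesis $\sigma^2\le\sqrt\varepsilon\,\delta^2/\log(\sqrt\varepsilon/\delta)$. Its proof occupies two appendices. It follows paths through a full turn in two coordinate charts, using linearisation and nonlinear error estimates in one and stochastic averaging in the other. I know of no other proof.

The main contribution here is the proof of Theorem 2, which uses an affine change of variables and explicit super- and submartingales. Since
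$$\Lambda\ge\frac{\sqrt\varepsilon}{\delta}\,\Lambda_{\rm BL},$$
it contains the result of [BL]. It also shows that $\Lambda_{\rm BL}$ is not the sharp exponent as $\delta/\sqrt\varepsilon\to0$, contrary to the expectation in [BL, §7]. The scale $\sigma^2\sim\varepsilon\delta$ appears in the asymptotic analysis of Muratov and Vanden-Eijnden [MV].

The proof of Theorem 1 is a short, self-contained version of known arguments. Lemma 3 is a case of the boundary Harnack principle [An], which is easy in the plane. The contraction step goes back to [Bi]; see also [CCV, §2].

### Tools

Let $\mathcal L$ be the generator, and call $u$ harmonic if $\mathcal Lu=0$. Besides Itô's formula, optional stopping and Gronwall's lemma, we use the following textbook facts about a planar diffusion with smooth drift and constant nondegenerate noise.

- It leaves bounded sets in finite time, does not hit a given point, and follows any given path closely with positive probability. In particular, the resets above do not accumulate at the inner end of $F$.
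- The expectation of a bounded function of the exit point from a domain is harmonic in the starting point.
- *Harnack's inequality.* On a compact subset of a domain, $\sup u\le C\inf u$ for all nonnegative harmonic functions $u$ on the domain.
- *Boundary regularity and Hopf's lemma.* A positive harmonic function that vanishes on a smooth boundary arc is locally comparable to the distance to that arc.

For the last two, see [GT, Chapters 3, 6 and 9].

## 2. Proof of Theorem 1

In this section constants may depend on all the parameters.

**Lemma 3.** *There are a nonzero finite measure $\nu$ on $F$, a function $h>0$ and a constant $C>1$ such that*
$$C^{-1}h(z)\,\nu\le K(z,\cdot)\le C\,h(z)\,\nu\qquad(z\in F). \tag{2}$$
*The same holds for $K_0$.*

*Proof.* Let $Z$ be the lifted path and $\tau$ its exit time from the rectangle $(0,1)\times(-2M\pi,2\pi)$. For bounded measurable $f\ge0$, put $u(z)=\mathbb E_z[f(r_\tau);\,0<r_\tau<1]$. Then $u$ is harmonic and equals $K_0f$ on $F$. Let $z_0=(\frac12,0)$ and $\nu(f)=u(z_0)$.

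We first show that
$$u\le C\,u(z_0)\quad\text{on }\{|\varphi|\le1\}. \tag{3}$$
Take $z$ in this set with $u(z)>0$. With positive probability the bounded martingale $u(Z_t)$, started at $z$, never falls to $u(z)/2$. Such a path must exit through $\varphi=2\pi$ or $\varphi=-2M\pi$. Hence one of the two rectangles $\{2\le\pm\varphi\le4\}$ is crossed, in the $\varphi$ direction, by an arc on which $u\ge u(z)/2$.

The centre $z_1$ of that rectangle either lies on the arc or is separated by it from one of the sides $r=0$, $r=1$. The path from $z_1$ leaves the rectangle through either given side with probability at least some $p_0>0$, independent of $f$ and $z$. So $u(z_1)\ge p_0u(z)/2$, and Harnack's inequality gives (3).

Now stop the path when it leaves $(0,1)\times(-1,1)$. Let $h_+$ be the probability that it exits through $|\varphi|=1$. Let $h_-$ be the probability that it visits a fixed small disc about $z_0$ before it exits. By (3) and Harnack's inequality on that disc,
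$$C^{-1}h_-\,u(z_0)\le u\le C\,h_+\,u(z_0)\quad\text{on }F.$$
Both $h_\pm$ are positive and continuous on $F$. Near its ends, both are comparable to the distance to the boundary. Thus $h_+\le Ch_-$ on $F$, which proves (2) for $K_0$.

Finally, $K=\sum_{j\ge0}J^jK_0$, where $J$ is the kernel describing one reset after a visit to $B$. So (2) holds for $K$, with $\sum_jJ^jh$ in place of $h$. This sum is finite because $K1\le1$. ∎

*Proof of Theorem 1.* A path from $F$ can go round $B$, and it can go directly to $\partial D$. Hence $0<K1<1$ on $F$.

For measurable $0\le f\le1$, put $f_n=K^nf/K^n1$. Then $f_{n+1}(z)$ is the average of $f_n$ under the probability measure
$$\frac{K^n1(z')\,K(z,dz')}{K^{n+1}1(z)}\ \ge\ C^{-2}\,\frac{K^n1(z')\,\nu(dz')}{\nu(K^n1)} .$$
The right side has mass $C^{-2}$ and does not depend on $z$. So the intervals $[\inf f_n,\sup f_n]$ are nested and have length at most $\gamma^n$, where $\gamma=1-C^{-2}$. Call their common point $\pi_0(f)$. Since $\mu_0K^nf/\mu_0K^n1$ is an average of $f_n$,
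$$\left|\frac{\mu_0K^nf}{\mu_0K^n1}-\pi_0(f)\right|\le\gamma^n. \tag{4}$$
Thus $\pi_0$ is a total-variation limit of probability measures, and so is a probability measure.

Let $n\to\infty$ in the identity $(Kf)_n=f_{n+1}\,(K1)_n$. This gives $\pi_0K=\lambda_0\pi_0$, with $\lambda_0=\pi_0(K1)\in(0,1)$. Taking $f=K1$ in (4) gives
$$\left|\frac{\mathbb P_{\mu_0}(N>n+1)}{\mathbb P_{\mu_0}(N>n)}-\lambda_0\right|\le\gamma^n,$$
which is the stated estimate. It is uniform in $\mu_0$, and $\|K^n\|=\sup K^n1$, so the spectral radius is $\lambda_0$. By the ratio test, $\sum_nt^n\,\mathbb P_{\mu_0}(N>n)<\infty$ for $0\le t<1/\lambda_0$. This gives the remaining claims. The proof for $K_0$ is identical. ∎

## 3. The Lyapunov function

From now on we assume the hypotheses of Theorem 2. Constants do not depend on $\varepsilon,\delta,\sigma_1,\sigma_2,L$. The symbol $o(\cdot)$ refers to the limit $\varepsilon\to0$, $\delta/\sqrt\varepsilon\to0$.

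Centre the coordinates at $P$:
$$X=\frac{3\alpha(x-\alpha)}{\sqrt\varepsilon},\qquad Y=\frac{3\alpha(y-\alpha^3+\alpha)}{\varepsilon}.$$
In the time $t/\sqrt\varepsilon$, system (1) becomes exactly
$$dX=\bigl(Y-\Phi(X)\bigr)dt+s_1\,dW^1,\qquad dY=-(X+bY)\,dt+s_2\,dW^2, \tag{5}$$
where $\Phi(X)=mX+X^2+gX^3$ and
$$m=\frac{3\alpha^2-1}{\sqrt\varepsilon},\qquad g=\frac{\sqrt\varepsilon}{9\alpha^2},\qquad b=c\sqrt\varepsilon,\qquad s_i=3\alpha\,\varepsilon^{-3/4}\sigma_i.$$
Put
$$s^2=s_1^2+s_2^2,\qquad k=\frac m2+\frac g{256},\qquad \theta=\frac{k}{50s^2}.$$

We have $\alpha-\alpha_*=(1+o(1))\delta$ and $m+b=3(\alpha^2-\alpha_*^2)/\sqrt\varepsilon$. The hypothesis $\delta\ge|c|\varepsilon^\beta$ gives $b=o(\delta/\sqrt\varepsilon)$. Hence
$$0<m\asymp\frac{\delta}{\sqrt\varepsilon},\qquad k\asymp\frac{\delta+\varepsilon}{\sqrt\varepsilon}\to0,\qquad b=o(k),\qquad s=O(k),\qquad \theta\asymp\Lambda\to\infty. \tag{6}$$

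Let $R=d/k$. In the original variables, the box $\mathcal R=\{|X|\le3R,\ |Y|\le8R^2\}$ has diameter $O(d)$. By (6) we can fix $d\le1/200$ so small that
$$\mathcal R\text{ lies in the disc of (G)},\qquad 24s^2R^2\le\tfrac12. \tag{7}$$
For $|X|\le3R$ we then have $k|X|\le\frac18$ and $kgX^2\le256\cdot9d^2\le\frac18$.

Define
$$w=Y-kX-X^2,\qquad G=e^{-2(Y-kX)},\qquad \boxed{Q=(1+2w)\,G}.$$
For $k=0$, $Q$ is the first integral, used in [BE, MV, BL], of the limiting system
$$\dot X=Y-X^2,\qquad \dot Y=-X. \tag{8}$$
The shear $Y\mapsto Y-kX$ shares the damping between the two variables. It plays the role of the familiar cross term in the energy of a damped oscillator.

Put $\rho^2=X^2+w^2$. Three facts follow from the formula $Q=(1+2w)e^{-2w}e^{-2X^2}$.

- **(a)** The level sets of $Q$ with values in $(0,1)$ are closed curves around $P$. Indeed, $-\log Q$ is a proper, strictly convex function of $(X,w)$ on $\{w>-\frac12\}$, with its minimum at the origin.
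- **(b)** If $\rho\le\frac14$, then $Q\ge\frac12e^{3/8}>\frac23$. In particular $Q>\frac23$ on $B$.
- **(c)** On $\{Q\ge k\}$ we have $G\le3$ and $|X|+|Y|=O(\log(1/k))$. So this set lies in $\mathcal R$, and hence in $D$.

**Lemma 4.** *On $\Omega=\{|X|\le3R,\ Q\le\frac23,\ G\le3\}$ we have $\mathcal LQ\ge0$ and $\mathcal Le^{-\theta Q}\le0$. Consequently, for every starting point in $\Omega$ and every $h>0$,*
$$\mathbb P\bigl(Q\text{ falls }h\text{ below its initial value before the path leaves }\Omega\bigr)\le e^{-\theta h}. \tag{9}$$

*Proof.* We have $Q_X=-4(X-kw)G$ and $Q_Y=-4wG$. The drift of (5) has components
$$w-(m-k)X-gX^3\qquad\text{and}\qquad -X-b(w+kX+X^2).$$
So the first-order part of $\mathcal LQ$ is $4GT$, where
$$T=(m-k)X^2+gX^4+(k+b)w^2-k(m-k-b)\,wX+(b-kgX)\,wX^2 .$$

The fourth term is $o(k)\rho^2$. Since $b^2/g=O(|b|)=o(k)$, the last term has absolute value at most
$$\tfrac g2X^4+\Bigl(\frac{b^2}g+gk^2X^2\Bigr)w^2\le\tfrac g2X^4+\bigl(\tfrac18+o(1)\bigr)kw^2 .$$
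Next, $m-k=k-g/128$. Completing the square, and using $\rho^2\ge\frac1{16}$ from (b), we get
$$\tfrac g2X^4-\tfrac g{128}X^2\ge-\frac{g}{2\cdot128^2}\ge-\frac k{128}\ge-\tfrac18k\rho^2 .$$
Altogether $T\ge(\frac34-o(1))k\rho^2$.

The second derivatives of $Q$ are $O((1+\rho)G)=O(\rho^2G)$, and $s^2=o(k)$. Therefore
$$\mathcal LQ\ge k\rho^2G .$$
On the other hand, $s_1^2Q_X^2+s_2^2Q_Y^2\le32s^2\rho^2G^2\le96s^2\rho^2G$. Hence
$$\mathcal Le^{-\theta Q}\le\theta e^{-\theta Q}\rho^2G\,(48\theta s^2-k)\le0 .$$
Optional stopping gives (9). ∎

## 4. The eigenvalue bound

Let $\Gamma=\{Q=\frac12\}$ and $p=e^{-\theta/6}$. Let $H(\mu_0)$ be the probability of hitting $\Gamma$ before spiking. It is always positive.

**Lemma 5.** *For all $\mu_0$ and $n\ge0$, $\ \mathbb P_{\mu_0}(N>n)\ge H(\mu_0)(1-2p)^n$.*

*Proof.* Once the path is on $\Gamma$, cut it into *trials*. A trial starts on $\Gamma$, runs until $Q\in\{\frac13,\frac23\}$, and then runs until the path returns to $\Gamma$ or spikes.

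*A trial ends in a spike with probability at most $p$.* By (c), a spike requires $Q$ to fall from $\frac13$ to $\frac16$ inside $\Omega$. Apply (9).

*A trial completes an oscillation with probability at least $\frac12$, whatever the past.* The drift of (5) tends locally uniformly to that of (8), and $s\to0$. By (a), the orbits of (8) through $\Gamma$ are periodic, surround $P$, and have bounded periods. By Gronwall's lemma, with probability $1-o(1)$ the path stays within $o(1)$ of such an orbit for $M+4$ periods. It then turns $M+3$ times around $P$ inside $\{\frac13<Q<\frac23\}$, touching neither $B$ nor $\partial D$.

Such a path contains a piece that makes $M+2$ turns and has both ends on the radius missed by $F$. Along this radius $\varphi$ varies by less than $2\pi$. So along the piece, $\varphi$ increases by more than $2\pi(M+1)$. This completes an oscillation whatever the state of the count, including when we are waiting to return to $F$.

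It follows that a $j$-th trial takes place, with no oscillation completed in the earlier trials, with probability at most $2^{1-j}$. Since $\sum_{j\ge1}2^{1-j}p=2p$, with probability at least $1-2p$ the path completes an oscillation and returns to $\Gamma$ without spiking. Repeat this $n$ times, using the strong Markov property. ∎

Take $\mu_0=\pi_0$. Then $\lambda_0^n\ge H(\pi_0)(1-2p)^n$ for all $n$, so
$$1-\lambda_0\le2e^{-\theta/6}.$$
Since $\theta\asymp\Lambda\to\infty$, this is the first assertion of Theorem 2.

Summing Lemma 5 over $n$ gives
$$\mathbb E_{\mu_0}N\ge\tfrac12H(\mu_0)\,e^{\theta/6}. \tag{10}$$
It remains to bound $H$ from below.

## 5. Starting above the separatrix

**Lemma 6.** *Every point above the separatrix with $1\le X\le R$ satisfies $Q\ge-Ck$.*

*Proof.* Put $v=Y-\Phi(X)$ and $q=(1+2v)e^{-2Y}$. Along deterministic orbits, $\dot X=v$ and
$$\dot q=-2v\,e^{-2Y}(m+3gX^2-2bY).$$
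In the strip $|x|\le1$ we have $gX=(x-\alpha)/(3\alpha)\in[-0.92,\,0.25]$. Therefore $X^2/20-1\le\Phi(X)\le2(1+X^2)$ there.

At the local maximum of the nullcline, $q>0$. So, in backward time, each arc of the separatrix on which $q<0$ begins at a zero of $q$. On such an arc $v<-\frac12$, so $X$ increases in backward time and can serve as a parameter. Since $|Y|\le|v|+|\Phi|$,
$$\frac{d|q|}{dX}=2e^{-2Y}(m+3gX^2-2bY)\le Ck\,(X^2+|v|)\,e^{-2Y}.$$
If $|v|\le1+X^2/40$, then $Y\ge X^2/40-2$. Otherwise $(X^2+|v|)e^{-2Y}\le41|q|$. In both cases
$$\frac{d|q|}{dX}\le Ck\Bigl(|q|+(1+X^2)e^{-X^2/20}\Bigr).$$
For $X\le R$, Gronwall's lemma gives
$$|q|\le Ck\int_{-\infty}^Xe^{Ck(X-u)}(1+u^2)e^{-u^2/20}\,du=O(k).$$

Thus $q\ge-Ck$ on the part of the separatrix with $X\le R$. The same holds above it, because $q$ increases with $Y$ where $v<0$ and is positive elsewhere. Finally, for $X\ge1$ we have $w-v=kX+gX(X^2-\frac1{128})\ge0$. Hence $Q\ge qe^{2kX}\ge-Ck$. ∎

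Fix $\ell=Ak$, where the constant $A\ge2$ is so large that Lemma 6 gives $Q\ge-\ell$ and that $\theta\ell\ge2$. This is possible because $s=O(k)$.

**Lemma 7.** *From any point of $F_-\cap\{x\le\alpha+d\}$ above the separatrix, the path hits $\Gamma$ before spiking with probability at least $\frac1{16}e^{-Ck\theta}$.*

*Proof.* In the new coordinates, the arc of $F_-$ satisfies $Y=(1+o(1))X^2+o(1)$ and $X\ge-o(1)$. The vertical part lies at $X=(1+o(1))L>3$. So the points of $F_-$ with $X\le3$ have $w=o(1)$, and hence $Q\ge\ell$. For these points, go directly to Step 3.

For the other points, $kX=mX/2+gX/256\le d$, because $mL=o(1)$ and $gX\le d/(3\alpha)$. So they satisfy
$$3\le X\le R,\qquad Y\le2R^2,\qquad Q\ge-\ell .$$
They also satisfy $Y>5$, since otherwise $Q\le-7e^{-10}$. All three steps below take place in $\mathcal R$, so no spike occurs during them.

*Step 1. With probability at least $\frac12$, the path reaches $\{Y=5,\ X\ge1,\ Q\ge-2\ell\}$.*

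The rectangle $U=(1,3R)\times(5,8R^2)$ lies in $\Omega$. On it consider the nonnegative $C^2$ function
$$V=Y-kX+8R^2\chi(X),\qquad \chi(X)=(2-X)_+^3+(X-3R+1)_+^3 .$$
The drift of $Y-kX$ is $-X-(k+b)Y+k\Phi(X)\le-X/2\le-\frac12$. The drift of $X$ is positive for $X<2$ and negative for $X>3R-1$, so its product with $\chi'$ is nonpositive. The Itô term is at most $24s^2R^2\le\frac12$, by (7). Thus $\mathcal LV\le0$.

Initially $V\le2R^2$, while $V\ge8R^2-1$ on the top and the two vertical sides of $U$. So the path exits through one of these with probability at most $\frac13$. By (9), $Q$ falls by $\ell$ before the exit with probability at most $e^{-2}<\frac16$. This proves Step 1.

*Step 2. From there it reaches $\{Q\ge\ell\}$ with probability at least $\frac14e^{-Ck\theta}$.*

Assume $Q<\ell$ at the start. We use an exponential barrier, as in the proof of Hopf's lemma. Put
$$\Psi=Q+3\ell-4\ell(Y-5)^2,\qquad U'=\{X>0,\ \Psi>0,\ Q<\ell\}.$$
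On the closure of $U'$ we have $\Psi\le4\ell$, $|Y-5|\le1$ and $|Q|\le3\ell$. Hence $w=-\frac12+o(1)$ and $2<X<3$ there. So $U'\subset\Omega$, and the path can leave $U'$ only through $\Psi=0$ or $Q=\ell$.

On $U'$, both $|\Psi_X|$ and $|\Psi_Y|$ are bounded below by a positive constant, and $\mathcal L\Psi\ge-C\ell$ by Lemma 4. Therefore
$$\mathcal Le^{\eta\Psi}=\eta e^{\eta\Psi}\Bigl(\mathcal L\Psi+\tfrac\eta2\bigl(s_1^2\Psi_X^2+s_2^2\Psi_Y^2\bigr)\Bigr)\ge0$$
for $\eta=C'\ell/s^2$, with $C'$ a large constant. Initially $\Psi\ge\ell$. By optional stopping, the path exits through $Q=\ell$ with probability at least
$$\frac{e^{\eta\ell}-1}{e^{4\eta\ell}-1}\ge\tfrac14e^{-3\eta\ell}.$$
Since $\eta\ell=O(k^2/s^2)=O(k\theta)$, this proves Step 2.

*Step 3. From $\{Q\ge\ell\}$ it reaches $\Gamma$ with probability at least $\frac12$.*

If $Q\ge\frac12$, this is certain. Otherwise, by (c) and (9), the path reaches $Q=\ell/2$ before $\Gamma$ with probability at most $e^{-\theta\ell/2}<\frac12$.

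Multiplying the three bounds proves the lemma. ∎

By Lemma 7 and the strong Markov property, $H(\mu_0)\ge\frac1{16}C(\mu_0)e^{-Ck\theta}$. Since $k\to0$ and $\theta\to\infty$, (10) gives
$$\mathbb E_{\mu_0}N\ge\tfrac1{32}\,C(\mu_0)\,e^{(1/6-Ck)\theta}\ge C(\mu_0)\,e^{\theta/7}.$$
As $\theta\asymp\Lambda$, this completes the proof of Theorem 2. ∎

## References

- **[An]** A. Ancona, Principe de Harnack à la frontière et théorème de Fatou pour un opérateur elliptique dans un domaine lipschitzien, *Ann. Inst. Fourier* 28 (1978), 169–213.
- **[BB]** M. Baudel and N. Berglund, Spectral theory for random Poincaré maps, arXiv:1611.04869.
- **[BE]** S. M. Baer and T. Erneux, Singular Hopf bifurcation to relaxation oscillations II, *SIAM J. Appl. Math.* 52 (1992), 1651–1664.
- **[Bi]** G. Birkhoff, Extensions of Jentzsch's theorem, *Trans. Amer. Math. Soc.* 85 (1957), 219–227.
- **[BL]** N. Berglund and D. Landon, Mixed-mode oscillations and interspike interval statistics in the stochastic FitzHugh–Nagumo model, *Nonlinearity* 25 (2012), 2303–2335; arXiv:1105.1278.
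- **[CCV]** N. Champagnat, K. A. Coulibaly-Pasquier and D. Villemonais, Criteria for exponential convergence to quasi-stationary distributions and applications to multi-dimensional diffusions, arXiv:1603.07909.
- **[GT]** D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
- **[MV]** C. B. Muratov and E. Vanden-Eijnden, Noise-induced mixed-mode oscillations in a relaxation oscillator near the onset of a limit cycle, *Chaos* 18 (2008), 015111.
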